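\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\cH}{\mathrm H}
\newcommand{\M}{\mathrm M}
\newcommand{\X}{\mathrm X}
\newcommand{\cZ}{\mathrm Z}
\newcommand{\tr}{\mathrm t}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
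\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pfaff}{pfaff}
\DeclareMathOperator{\row}{row}

\begin{document}

\title[The Pfaffian Index Formula]
{A Short Proof of the Pfaffian Index Formula over a Higher Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brussel's index formula and cyclic decomposition theorem for
tame classes in $2\Br(F)$, where $F$ is a henselian field with finite residue field and
value group $\Z^d$. The proof rests on a restriction formula for the matrix-valued Hasse
invariant, and uses no valuation theory on division algebras.
\end{abstract}

\maketitle

\section{Introduction}

Hasse classified the division algebras over a local field $F$ by an invariant in $\Q/\Z$
\cite{Ha31}. Their degrees can be read from its behavior under a finite extension $L/F$,
\[\inv_L(\alpha_L)=[L:F]\,\inv_F(\alpha),\]
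which forces the degree of a splitting field to be a multiple of the order of
$\inv_F(\alpha)$; see \cite[XIII.3]{Se79}.

Now let $F$ be henselian with finite residue field and value group $\Z^d$, and let $n$ be
a prime power that is invertible in the residue field. Brussel \cite{Br22} attaches to each
class $\alpha\in{}_n2\Br(F)$ a skew-symmetric matrix $A\in\Alt_{d+1}(\frac1n\Z/\Z)$, which
changes by congruence under change of basis \cite[Theorem 10.1]{Br22}. His main theorem
\cite[Theorem 10.5]{Br22} says that
\[\ind(\alpha)=|\pfaff(A)|,\]
and that the division algebra of $\alpha$ is a tensor product of cyclic algebras, whose
degrees are the invariant factors of the row group of $A$. His proof brings $A$ to
tridiagonal form, separates $\alpha$ into semiramified and totally ramified parts, and
applies theorems of Jacob--Wadsworth \cite{JW90} and Draxl \cite{Dr84} to express the index
through value groups. These are then computed by a case analysis of the minors of a
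relations matrix.

In this paper we prove both theorems by extending the argument for local fields.
Restriction to $L$ replaces $A$ by $PAP^\tr$, where $P$ is an integer matrix with
\[|\det P|=e(L/F)f(L/F)\leq[L:F].\]
If $L$ splits $\alpha$ then $PAP^\tr=0$, and this forces $|\pfaff(A)|$ to divide $\det P$.
That is the lower bound for the index. The case $L=F$ of the same formula is change of basis.
It lets us put $A$ in $2$-block form, and so represent $\alpha$ by a product of cyclic algebras
of degree $|\pfaff(A)|$. The bounds agree, so the product is a division algebra.
We never extend the valuation to a noncommutative ring, and we need neither the tridiagonal
form nor the wedge product presentation of the Brauer group in \cite[Section 8]{Br22}.

For example, let $F=\F_7((x_1))((x_2))((x_3))$, let $\chi_0$ be the Frobenius character of
order $9$, and take
\[\alpha=(\chi_0,x_1)+(x_1,x_2)_3+(x_2,x_3)_3,\qquad
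A=\begin{bmatrix}0&\frac19&0&0\\[2pt]-\frac19&0&\frac13&0\\[2pt]
0&-\frac13&0&\frac13\\[2pt]0&0&-\frac13&0\end{bmatrix}.\]
The column of $A$ indexed by $x_1$ gives the character $\theta_0=\chi_0-(x_2)_3^*$, and
$\alpha=(\theta_0,x_1)+(x_2,x_3)_3$ has index at most $27$. If $L$ splits $\alpha$, then
$PAP^\tr$, computed over $\Q$, has integer entries. Its pfaffian $\det(P)/27$ is then an
integer, so $[L:F]\geq27$.

Several ingredients have a history. When the residue field is algebraically closed, the
study of division algebras and their splitting fields through alternating forms and isotropic
subgroups goes back to Tignol--Amitsur \cite{TA85,TA86} and Tignol--Wadsworth \cite{TW87};
see \cite[Chapter 7]{TW15}. The pfaffian subgroup, its invariance under congruence, and the
index formula in that setting are due to Brussel \cite{Br01}. For iterated Laurent series over
an algebraically closed field of characteristic zero, the splitting criterion appears as a
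matrix congruence in Palaisti \cite[Theorem 2.2]{Pa26}. In these cases the tame Galois group
is abelian. Our point is that the same criterion holds over a finite residue field, where
that group is nonabelian and roots of unity may be missing, with the residue degree as one
more diagonal entry of $P$. The invariant itself and the notion of a matched basis are from
\cite{Br22}.

One point of the statement needs care. The proof in \cite{Br22} begins by taking $n$ to be
the period of $\alpha$. This does not affect the index formula or the degrees of the cyclic
factors, which we obtain for every $n$. But the basis that displays the decomposition must
in general be taken for this smaller $n$, and we state the theorem accordingly.

Sections 2 and 3 list the textbook facts we use. Section 4 proves the known description of
the character group and Brauer group, so that no result of \cite{Br22} is assumed. Sections 5
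and 6 construct the invariant and prove the restriction formula, and Section 7 proves the
main result, Theorem~\ref{main}. Section 8 shows that the change of $n$ cannot be avoided.

\section{Preliminaries}

For an abelian group $H$, write ${}_nH$ for its $n$-torsion, ${}_n2H$ for the $n$-torsion
of $2H$, and $|h|$ for the order of an element. A \emph{basis} of $H$ is a family $(h_i)$
with $H=\bigoplus\langle h_i\rangle$; we allow $h_i=0$.

\subsection{Cyclic Classes}\label{cyclic}
Let $F$ be a field, and $\X(F)=\cH^1(F,\Q/\Z)$. A character $\theta\in\X(F)$ defines a cyclic
extension $F(\theta)$, and, with $t\in F^\times$, a cyclic algebra $\Delta(\theta,t)$ of degree
$|\theta|$. Its class $(\theta,t)\in\Br(F)$ is bilinear, commutes with restriction, and is
zero exactly when $t$ is a norm from $F(\theta)$.

Fix primitive $g$-th roots of unity $\zeta_g\in F_\sep$, for $g$ invertible in $F$, with
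$\zeta_{gh}^h=\zeta_g$. If $\zeta_g\in F$, the Kummer character $(s)_g^*$ sends $\sigma$ to
$a/g$ when $\sigma(s^{1/g})=\zeta_g^as^{1/g}$. The class $(s,t)_g=((s)_g^*,t)$ is represented
by the symbol algebra $\Delta(s,t)_g$ of degree $g$, and
\[(s,t)_g=-(t,s)_g,\qquad (t,-t)_g=0,\qquad \tfrac gh(s)_g^*=(s)_h^*\quad(h\mid g).\]
See \cite[XIV.1--2]{Se79}. The index of a class divides the degree of every algebra
representing it, and equals the degree of some separable splitting field
\cite[Section 4.5]{GS06}.

\subsection{Matrices}
Rows and columns are numbered $0,\dots,d$, and $e_0,\dots,e_d$ are the unit columns of
$\Z^{d+1}$. We write $\Alt_{d+1}$ for skew-symmetric matrices with zero diagonal.
For $u\in(\Q/\Z)^{d+1}$ and $c\in\Z^{d+1}$, put
\[u\wedge c=uc^\tr-cu^\tr\in\Alt_{d+1}(\Q/\Z).\]
Then $P(u\wedge c)P^\tr=Pu\wedge Pc$ for every $P\in\M_{d+1}(\Z)$.

\section{Standard Setup}

\subsection{}\label{setup}
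From now on $(F,v)$ is henselian, its residue field $k$ has $q$ elements and characteristic
$p$, and $\Gamma_F\simeq\Z^d$ with $d\geq1$. We fix the following.
\begin{enumerate}[\quad$\circ$]
\item A prime $\ell\neq p$, and a power $n>1$ of $\ell$, called the \emph{level}.
\item $m=\gcd(n,q-1)$.
\item $m'=m$ if $\ell$ is odd, and $m'=\gcd(n,\frac{q-1}2)$ if $\ell=2$.
\item $n_0=n$, and $n_1=\dots=n_d=m'$.
\end{enumerate}
Since $-1$ is an $m'$-th power in $F$, we have $(t,t)_{m'}=0$ for all $t\in F^\times$.

\subsection{Valuation Theory}\label{val}
We use the following facts about henselian fields \cite[Chapters 3--5]{EP05}.
A finite extension $L/F$ satisfies the fundamental inequality $e(L/F)f(L/F)\leq[L:F]$, so $L$ is
again as in \eqref{setup}, with the same $d$. The norm of $z\in L^\times$ has value $[L:F]v(z)$.
Every unit of $F$ is a power of $\zeta_{q-1}$ times an $n$-th power.
The inertia group $I\leq\G_F$ has quotient $\G_F/I=\G_k\simeq\widehat\Z$.
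Modulo its normal Sylow pro-$p$ subgroup, $I$ is isomorphic to $\prod_{\ell'\neq p}\Z_{\ell'}^d$,
on which Frobenius acts as multiplication by $q$.

\subsection{Standard Bases}\label{standard}
Choose $x_1,\dots,x_d\in F^\times$ whose values form a basis of $\Gamma_F$, choose an $n$-th
root of each, and put $x_0=\zeta_{q-1}$ and $x_0^{1/n}=\zeta_{n(q-1)}$. By the description
of the units, $\un x=(x_0^{1/n},\dots,x_d^{1/n})$ is a basis of
\[\cZ^1(F,\mu_n)=F^{\times1/n}/F^\times\simeq(\Z/n)^{d+1}.\]
An element $t^{1/n}$ of this group determines $t$ modulo $F^{\times n}$.
Let $\chi_0$ be the unramified character with value $1/n$ at Frobenius, and let
$\chi_i=(x_i)_{m'}^*$ for $i\geq1$. We call $\un\chi\times\un x$ a \emph{standard basis}.

\section{Character Group and Brauer Group}

The next result is well known; compare \cite[Theorem 7.84]{TW15} and
\cite[Sections 5--6]{Br22}.

\begin{Proposition}\label{groups}
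Assume \eqref{setup}, and let $\un\chi\times\un x$ be standard. The $\chi_i$ form a basis of
${}_n2\X(F)$, the $(\chi_i,x_j)$ with $i<j$ form a basis of ${}_n2\Br(F)$, and
$|\chi_i|=|(\chi_i,x_j)|=n_i$.
\end{Proposition}

\begin{proof}
It is enough to prove this for ${}_n\X(F)$ and ${}_n\Br(F)$, with $m$ replacing $m'$ in the
definitions of $\chi_i$ and $n_i$. For odd $\ell$ that is the same statement. For $\ell=2$
we apply it at level $2n$ and multiply by $2$, using ${}_n2H=2({}_{2n}H)$ and
$\gcd(2n,q-1)=2m'$.

By \eqref{val}, $\cH^j(I,\Z/n)=\bigwedge^j\Hom(I,\Z/n)$ is free of rank $\binom dj$ over $\Z/n$.
Frobenius acts on it by $q^{-j}$, hence on $\cH^j(I,\mu_n)$ by $q^{1-j}$. As $\G_k$ has
cohomological dimension $1$, the Hochschild--Serre spectral sequence gives
\begin{align*}
|{}_n\X(F)|&\leq|\cH^1(\G_k,\Z/n)|\cdot|\cH^1(I,\Z/n)^{\G_k}|=nm^d,\\
|{}_n\Br(F)|&\leq|\cH^1(\G_k,\cH^1(I,\mu_n))|\cdot|\cH^2(I,\mu_n)^{\G_k}|=n^dm^{\binom d2}.
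\end{align*}
It remains to see that the listed elements are independent, of the stated orders. For the
characters this follows from Kummer theory over the maximal unramified extension, whose value
group is $\Gamma_F$.

Suppose $\sum_{i<j}c_{ij}(\chi_i,x_j)=0$, with $n_i\nmid c_{ij}$ for some pair. Take such a
pair with $i$ least, and let $K=F(x_h^{1/n}:h\neq0,i,j)$. Every other term vanishes over $K$,
so $x_j^{c_{ij}}$ is a norm from $K'=K(\chi_i)$. By the fundamental inequality, $K/F$ is totally
ramified, $[K':K]=n_i$, and $\Gamma_{K'}$ is generated by $\Gamma_F$, the $\frac1nv(x_h)$ with
$h\neq0,i,j$, and $\frac1mv(x_i)$. Comparing coefficients of $v(x_j)$ in
$c_{ij}v(x_j)\in n_i\Gamma_{K'}$ gives $n_i\mid c_{ij}$, a contradiction.
\end{proof}

\section{Hasse Invariant}

\begin{Definition}\label{matched}
A \emph{matched basis} $\un\theta\times\un t$ of level $n$ is a basis
$\theta_0,\dots,\theta_d$ of ${}_n2\X(F)$ with $|\theta_i|=n_i$, together with a basis
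$t_0^{1/n},\dots,t_d^{1/n}$ of $\cZ^1(F,\mu_n)$, such that
\[(\theta_i,t_i)=0\quad\text{and}\quad\tfrac{n_i}{m'}\theta_i=(t_i)_{m'}^*\qquad(0\leq i\leq d).\]
\end{Definition}

A standard basis is matched. For $i\geq1$ this is the identity $(x_i,x_i)_{m'}=0$. For $i=0$,
note that $x_0$ is the norm of $\zeta_{q^n-1}\in F(\chi_0)$, and that Frobenius multiplies
$x_0^{1/m'}=\zeta_{m'(q-1)}$ by $\zeta_{m'}$.

\subsection{Coordinates}
Put
\[U=\bigoplus_{i=0}^d\tfrac1{n_i}\Z/\Z,\qquad
W=\{A\in\Alt_{d+1}(\tfrac1n\Z/\Z):Ae_1,\dots,Ae_d\in U\}.\]
The matrices $\frac1{n_i}e_i\wedge e_j$ with $i<j$ form a basis of $W$, and $u\wedge c\in W$
for all $u\in U$ and $c\in\Z^{d+1}$. Given a matched basis, write
\[\theta_u=\sum_i(n_iu_i)\theta_i,\qquad t^c=\prod_it_i^{c_i}.\]
Then $u\mapsto\theta_u$ is an isomorphism $U\to{}_n2\X(F)$, the $t^c$ represent all of
$F^\times/F^{\times n}$, and Definition~\ref{matched} gives
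\begin{equation}\label{kummer}
(t^c)_g^*=\theta_{c/g}\qquad(g\mid m').
\end{equation}

\begin{Theorem}\label{invariant}
Assume \eqref{setup}. For each matched basis $\un\theta\times\un t$ there is a unique isomorphism
$\alt_{\un\theta\times\un t}:{}_n2\Br(F)\to W$ such that
\begin{equation}\label{wedge}
\alt_{\un\theta\times\un t}(\theta_u,t^c)=u\wedge c\qquad(u\in U,\ c\in\Z^{d+1}).
\end{equation}
\end{Theorem}

\begin{proof}
Define $\beta:W\to{}_n2\Br(F)$ by $\beta(\frac1{n_i}e_i\wedge e_j)=(\theta_i,t_j)$ for $i<j$.
We claim $\beta(u\wedge c)=(\theta_u,t^c)$. By bilinearity we may take $u=e_i/n_i$ and $c=e_j$.
For $i<j$ the claim is the definition, and for $i=j$ both sides vanish. For $i>j$ we have $n_i=m'$ and
\[(\theta_i,t_j)=(t_i,t_j)_{m'}=-(t_j,t_i)_{m'}=-\tfrac{n_j}{m'}(\theta_j,t_i)
=\beta(\tfrac1{m'}e_i\wedge e_j).\]
By the claim, the image of $\beta$ contains the generators of Proposition~\ref{groups}.
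The two groups have the same order, so $\beta$ is bijective, and we take its inverse.
\end{proof}

\begin{Remark}
These are the bases and the maps of \cite{Br22}. There the condition $(\theta_i,t_i)=0$ is
written as a system of congruences, which says $u\wedge c=0$ for the coordinates $u,c$ of
$\theta_i,t_i$. It is also required there that $v(t_1),\dots,v(t_d)$ be a basis of
$\Gamma_F/n$ when $m'\neq n$, but this is automatic. Indeed, write $\theta_0=\chi_u$ and
$t_0\equiv x^c$ in a standard basis. Then $|u_0|=n$, and $u\wedge c=0$ shows that
$c_ju_0=c_0u_j$ is killed by $m'$ for $j\geq1$. Hence $\ell\mid c_j$, so
$v(t_0)\in\ell\Gamma_F$, and the other $d$ values generate $\Gamma_F/n$.
\end{Remark}

\section{Restriction and Basis Change}

\begin{Theorem}\label{res}
Assume \eqref{setup}. Let $L/F$ be a finite separable extension, possibly trivial, and let
$\un\chi\times\un x$ and $\un\theta\times\un t$ be matched bases of level $n$ for $F$ and $L$.
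Choose the columns of $P\in\M_{d+1}(\Z)$ so that
\[\chi_0|_L=\theta_{Pe_0/n},\qquad x_j\equiv t^{Pe_j}\pmod{L^{\times n}}\quad(j\geq1).\]
Then for all $\alpha\in{}_n2\Br(F)$,
\[\alt_{\un\theta\times\un t}(\alpha_L)=P\alt_{\un\chi\times\un x}(\alpha)P^\tr.\]
If both bases are standard, $P$ can be chosen with $|\det P|=e(L/F)f(L/F)$.
\end{Theorem}

\begin{proof}
Let $m'$ and $n_i$ refer to $F$. Since $m'$ divides the corresponding number for $L$,
\eqref{kummer} gives $\chi_i|_L=(t^{Pe_i})_{m'}^*=\theta_{Pe_i/m'}$ for $i\geq1$.
Thus $\chi_i|_L=\theta_{Pe_i/n_i}$ for every $i$. By \eqref{wedge}, for $i<j$ the class
$(\chi_i,x_j)_L$ has matrix
\[\tfrac1{n_i}Pe_i\wedge Pe_j=P(\tfrac1{n_i}e_i\wedge e_j)P^\tr.\]
This proves the formula on a set of generators.

For standard bases $\chi_0|_L=f(L/F)\theta_0$, and each $x_j$ is a unit times a monomial in
$t_1,\dots,t_d$. So we may take
\[P=\begin{bmatrix}f(L/F)&*\\0&E\end{bmatrix},\]
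where $E$ is the matrix of the inclusion $\Gamma_F\subset\Gamma_L$, and $|\det E|=e(L/F)$.
\end{proof}

Call $P=(p_{ij})\in\M_{d+1}(\Z)$ \emph{admissible} if it is invertible modulo $\ell$ and
$Pe_0/n\in U$, that is, $\frac n{m'}\mid p_{i0}$ for $i\geq1$. The second condition says
$PU\subset U$. Hence an admissible matrix acts on $U$ as an automorphism, and its inverse
modulo $n$ is admissible.

\begin{Corollary}\label{change}
Let $\un\chi\times\un x$ be a matched basis for $F$, and let $P$ be admissible. The equations
\[\chi_u=\theta_{Pu}\quad(u\in U),\qquad x_j^{1/n}=\prod_i(t_i^{1/n})^{p_{ij}}\quad(j\geq0)\]
define a matched basis $\un\theta\times\un t$, and
$\alt_{\un\theta\times\un t}(\alpha)=P\alt_{\un\chi\times\un x}(\alpha)P^\tr$.
\end{Corollary}

\begin{proof}
They define bases, since $P$ is an automorphism of $U$ and of $(\Z/n)^{d+1}$. If $c$ is
column $i$ of an inverse of $P$ modulo $n$, then $\theta_i=\chi_{c/n_i}$ and $t_i\equiv x^c$.
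So $(\theta_i,t_i)$ has matrix $\frac1{n_i}c\wedge c=0$, and
$(t_i)_{m'}^*=\chi_{c/m'}=\frac{n_i}{m'}\theta_i$ by \eqref{kummer}.
The formula is Theorem~\ref{res} with $L=F$.
\end{proof}

This basis change is the one denoted $P^*\oplus P$ in \cite{Br22}, so Theorem~\ref{invariant}
and Corollary~\ref{change} together give \cite[Theorem 10.1]{Br22}.

\section{Computing the Index with Skew-Symmetric Matrices}

Put $r=\lfloor\frac{d-1}2\rfloor$. We first run the classical reduction of an alternating
matrix to $2$-block form, keeping track of the first basis vector.

\begin{Lemma}\label{block}
Every $A\in\Alt_{d+1}(\frac1n\Z/\Z)$ can be written
\[A=QBQ^\tr,\qquad B=\sum_{h=0}^r\tfrac1{d_h}e_{2h}\wedge e_{2h+1},\qquad
d_r\mid\dots\mid d_1\mid d_0=|A|,\]
where $Q\in\M_{d+1}(\Z)$ is invertible modulo $\ell$, and $Qe_0/d_0=Ae_j$ for some $j\geq1$.
\end{Lemma}

\begin{proof}
If $A=0$, take $Q$ to be the identity. Otherwise choose $i<j$ such that $a_{ij}=b/d_0$ has the
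maximal order $d_0$, and let $bb'\equiv1\pmod{d_0}$. Choose $y,z\in\Z^{d+1}$ with
\[y/d_0=Ae_j,\qquad z/d_0=-b'Ae_i.\]
Modulo $d_0$ we have $(y_i,y_j)\equiv(b,0)$ and $(z_i,z_j)\equiv(0,1)$, so
$\frac1{d_0}y\wedge z$ agrees with $A$ in columns $i$ and $j$, hence in rows $i$ and $j$.
Thus $A-\frac1{d_0}y\wedge z$ is a skew-symmetric matrix on the other $d-1$ indices, killed by
$d_0$. By induction on the size, sizes $0$ and $1$ being trivial, it equals
$\sum_{h=1}^r\frac1{d_h}w_{2h}\wedge w_{2h+1}$, where $d_r\mid\dots\mid d_0$, and
$w_2,\dots,w_d$ are supported on those indices and independent modulo $\ell$.
Let $Q$ have columns $y,z,w_2,\dots,w_d$.
\end{proof}

\subsection{Pfaffian}
For $A\in\Alt_{d+1}(\frac1n\Z/\Z)$, the group $\row(A)$ generated by the rows is identified
with $A\Z^{d+1}$ by transposition. Lift $A$ to $\tilde A\in\Alt_{d+1}(\Q)$. Following
\cite{Br01}, let $\pfaff(A)\leq\Q/\Z$ be generated by the pfaffians of the principal
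submatrices of $\tilde A$ of even size.

\begin{Lemma}\label{pf}
The group $\pfaff(A)$ does not depend on the lift. Let $P\in\M_{d+1}(\Z)$.
\begin{enumerate}[\rm(a)]
\item $\pfaff(PAP^\tr)\subset\pfaff(A)$, and $\row(PAP^\tr)$ is a subquotient of $\row(A)$.
\item With the $d_h$ of Lemma~\ref{block}, $\row(A)\simeq\prod_h(\Z/d_h)^2$ and
$|\pfaff(A)|=d_0\cdots d_r$.
\item If $PAP^\tr=0$ and $\det P\neq0$, then $|\pfaff(A)|$ divides $\det P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the exterior algebra $\bigwedge\Q^{d+1}$, put $\omega=\sum_{i<j}\tilde a_{ij}e_ie_j$. The
principal pfaffians are the coefficients of $\exp\omega=\sum_s\omega^s/s!$, so an integer $N$
kills $\pfaff(A)$ exactly when $N\exp\omega\in\bigwedge\Z^{d+1}$. Changing the lift multiplies
$\exp\omega$ by the exponential of an integral form, which has integer coefficients. Passing
to $P\tilde AP^\tr$ applies the ring endomorphism induced by $P$. Both operations preserve
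$\bigwedge\Z^{d+1}$, which proves the independence and the first half of (a). For the second
half, $\row(PAP^\tr)$ is the image under $P$ of the subgroup $H=AP^\tr\Z^{d+1}$ of $\row(A)$.

Part (b) is clear for $B$. It follows for $A$ by applying (a) to $Q$ and to its inverse
modulo $n$.

In (c), the index of $H$ in $\row(A)$ divides $[\Z^{d+1}:P^\tr\Z^{d+1}]=|\det P|$. Also $H$ lies
in the kernel of $P$ on $(\Q/\Z)^{d+1}$, which has order $|\det P|$. Therefore
$|\pfaff(A)|^2=|\row(A)|$ divides $(\det P)^2$.
\end{proof}

\begin{Theorem}[Brussel]\label{main}
Assume \eqref{setup}. Let $A$ be the matrix of a nonzero class $\alpha\in{}_n2\Br(F)$ in any
matched basis of level $n$, and let $d_0,d_0,\dots,d_r,d_r$ be the invariant factors of
$\row(A)$, with $d_r\mid\dots\mid d_0$.
\begin{enumerate}[\rm(a)]
\item $\per(\alpha)=d_0$, and $\ind(\alpha)=|\pfaff(A)|=d_0\cdots d_r$.
\item Let $\nu=d_0$; if $m'=n$ we also allow $\nu=n$. There is a matched basis
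$\un\theta\times\un t$ of level $\nu$ such that
\[\alpha=\tfrac\nu{d_0}(\theta_0,t_1)+(t_2,t_3)_{d_1}+\dots+(t_{2r},t_{2r+1})_{d_r},\]
and the division algebra of $\alpha$ is the product of cyclic division algebras
\[D=\Delta(\tfrac\nu{d_0}\theta_0,t_1)\otimes_F\Delta(t_2,t_3)_{d_1}\otimes_F\dots
\otimes_F\Delta(t_{2r},t_{2r+1})_{d_r}.\]
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{invariant}, $\per(\alpha)=|A|=d_0$. Applying Theorem~\ref{res} with $L=F$ and
Lemma~\ref{pf}(a) in both directions, we see that $\pfaff(A)$ and the isomorphism class of
$\row(A)$ are the same in all matched bases. So we may assume the basis is standard. For
standard bases with fixed $x_1,\dots,x_d$, the character $\chi_u$ does not depend on the
level, so by \eqref{wedge} neither does $A$. We may therefore assume $n=\nu$, and then
$d_0=n$ or $m'=n$.

\emph{Upper bound.} Write $A=QBQ^\tr$ as in Lemma~\ref{block}. The matrix $Q$ is admissible:
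this is automatic if $m'=n$, and if $d_0=n$ then $Qe_0/n=Ae_j\in U$, because $A\in W$ and
$j\geq1$. Corollary~\ref{change}, applied to the inverse of $Q$ modulo $n$, gives a matched
basis $\un\theta\times\un t$ in which $\alpha$ has matrix $B$. As $B\in W$, we have $d_h\mid m'$
for $h\geq1$, and \eqref{kummer} and \eqref{wedge} give the expression for $\alpha$ in (b).
Thus $D$ represents $\alpha$, and
\[\ind(\alpha)\leq\deg D=d_0\cdots d_r=|\pfaff(A)|.\]

\emph{Lower bound.} Let $L/F$ be a separable splitting field of degree $\ind(\alpha)$.
Theorem~\ref{res} gives $PAP^\tr=0$ with $|\det P|=e(L/F)f(L/F)$. By Lemma~\ref{pf}(c),
\[|\pfaff(A)|\leq e(L/F)f(L/F)\leq[L:F]=\ind(\alpha).\]

Hence $\ind(\alpha)=|\pfaff(A)|=\deg D$. So $D$ is a division algebra, and so is each of
its factors.
\end{proof}

\begin{Remark}
Theorems~\ref{res} and \ref{main} also compute the index over every finite separable
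extension, tame or not: $\ind(\alpha_L)=|\pfaff(PAP^\tr)|$. For $d=1$ we have
$PAP^\tr=\det(P)A$, which is the formula for local fields quoted in the introduction.
\end{Remark}

\section{Failure at a Level Larger than the Period}

If $m'\neq n$ and $\per(\alpha)<n$, Theorem~\ref{main}(b) can be false with $\nu=n$.

\begin{Example}
Let $F=\F_7((x_1))((x_2))$ and $n=9$, so that $m'=3$ and $r=0$. The class $\alpha=(x_1,x_2)_3$
has $a_{12}=\frac13$ and $d_0=3$. A decomposition at level $9$ would read
$\alpha=3(\theta_0,t_1)$ with $\theta_0\in{}_9\X(F)$, and would put $A$ in $3W$. But every
matrix in $3W$ has $a_{12}=0$. At level $3$ the basis $(t_0,t_1,t_2)=(x_1,x_2,x_0)$, with
$\theta_i=(t_i)_3^*$, gives $\alpha=(\theta_0,t_1)$. So the matched basis in
\cite[Theorem 10.5]{Br22} has to be understood at level $\per(\alpha)$ in general, as it is in
the proof given there.
\end{Example}

\end{document}
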